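\documentclass[a4paper,11pt]{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\mathrm{tr}\,}

\title{Counting perfect lattices with prescribed minimum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sl Abstract\footnote{Keywords: Perfect lattice, self-orthogonal code,
sunflower, overlattice, Voronoi domain. Math. class: Primary: 11H55,
Secondary: 11E08, 11H71, 05D05.}:
There are $2^{d^2/6+o(d^2)}$ perfect integral lattices of dimension $d$ and
minimum $4$. For every fixed even minimum $m$ their number is
$(m/2)^{d^2/6}e^{o(d^2)}$. Without a condition on the minimum, the logarithm
of the number of perfect lattices lies between
$(\frac34-o(1))d^2\log d$ and $(\frac54+o(1))d^2\log d$. The constants known
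before were $\frac12$ and $\frac52$.}
\vskip.5cm

\section{Perfect lattices and their number}

A \emph{lattice} is a discrete subgroup $\Lambda$ spanning a Euclidean space
$V$ of finite dimension $d$. It is \emph{integral} if all scalar products of
its elements are integers. An \emph{overlattice} of $\Lambda$ is a lattice
of $V$ containing $\Lambda$. The \emph{norm} of a vector is its squared
length. The least norm of a non-zero element of $\Lambda$ is the
\emph{minimum}, and it is attained by the \emph{minimal vectors}. The
\emph{determinant} of a family of vectors is that of its Gram matrix, and
$\det\Lambda$ is the determinant of a basis.

A lattice is \emph{perfect} if the squares $v\otimes v$ of its minimal
vectors span the space of symmetric tensors, which has dimension
${d+1\choose 2}$. It is \emph{extreme} if its packing density is a local
maximum. By Voronoi's theorem, extreme lattices are perfect, and whether a
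lattice is extreme depends only on its set of minimal vectors, see
\cite[Chapter 3]{Ma}.

Let $p_d$ be the number of similarity classes of perfect lattices of
dimension $d$. Let $p_d(m)$ be the number of isomorphism classes of perfect
integral lattices of dimension $d$ and minimum $m$.

\subsection{Earlier bounds}

Bacher \cite{B1} proved that $p_d(4)$ grows faster than every polynomial
in $d$. In \cite{B2} he obtained exponentially many lattices of minimum $4$,
and asked whether those of minimum $3$ are also too numerous to be classified.
For $p_d$ the best bounds known to us are
$$\tfrac12d^2\log d-O(d^2)\leq\log p_d\leq\tfrac52d^2\log d+O(d^2).$$
The upper bound is due to van Woerden \cite{W}; its constant is made explicit
in \cite{Mo2}, where a footnote mentions $\frac94$ without proof. The lower
bound is due to Moshchevitin \cite{Mo1}. He counts overlattices of large prime
index of the root lattice $A_d$. These are extreme, but their integral
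rescalings have a minimum growing with $d$, so they give no information on
$p_d(m)$.

\subsection{Results}

Our main result determines the growth of $p_d(4)$, including the constant in
the exponent. Implied constants may depend on $m$.

\begin{thm}\label{thmmain}
Fix an integer $m\geq2$ and put $t=\lfloor m/2\rfloor$. Then
$$p_d(m)\leq t^{d^2/6}e^{o(d^2)}.$$
If $m$ is even, there are at least $t^{d^2/6}e^{-O(d\log d)}$ non-isomorphic
extreme integral lattices of dimension $d$ and minimum $m$. In particular
$$p_d(4)=2^{d^2/6+o(d^2)}\qquad\hbox{and}\qquad p_d(3)\leq e^{o(d^2)}.$$
\end{thm}

The lower bound is the easy half. The upper bound rests on the following
estimate.

\begin{thm}\label{thmdet}
For every $m\geq2$ and every real $\tau>\lfloor m/2\rfloor$ there is a
constant $C$ such that each perfect integral lattice of minimum $m$ and
dimension $d$ has $d$ linearly independent minimal vectors with determinant
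at most $C\tau^d$.
\end{thm}

For $m=2t$ the lattice $\sqrt t\,A_d$, of determinant $(d+1)t^d$, shows that
the condition on $\tau$ is optimal. Theorem \ref{thmdet} is an asymptotic
form, for fixed minimum, of the conjecture attributed to Coxeter that $A_d$ is
the least dense perfect lattice of its dimension.

We also improve both bounds for $p_d$.

\begin{thm}\label{thmall}
We have
$$\tfrac34d^2\log d-\tfrac12d^2\log\log d-O(d^2)\leq\log p_d\leq
\tfrac54d^2\log d+O(d^2).$$
\end{thm}

We do not determine the exact constant in Theorem \ref{thmall}, and its lower
bound concerns perfect lattices which need not be extreme. For odd $m\geq5$
we do not claim that Theorem \ref{thmmain} is sharp.

Section \ref{sectcodes} constructs the lattices of Theorem \ref{thmmain}.
Section \ref{sectupper} counts integral overlattices and deduces the upper
bound from Theorem \ref{thmdet}. Section \ref{sectsun} describes sets of
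vectors with bounded norm and integral scalar products. Section \ref{sectdet}
uses this description to prove Theorem \ref{thmdet}. Section \ref{sectall},
which can be read independently, proves Theorem \ref{thmall}.

\section{A construction using self-orthogonal codes}\label{sectcodes}

As in \cite{Mo1}, we enlarge a root lattice without changing its minimal
vectors. To keep it integral we use Construction B of Leech and Sloane, see
\cite[Chapter 5]{CS}. Let $m=2t$ and $d\geq8$. The root lattice $D_d$ settles
the case $t=1$, so we assume $t\geq2$ and put $F=\Z/t\Z$. A subgroup
$\mathcal C$ of $F^d$ is an \emph{admissible code} if $x\cdot y=0$ and
$\sum x_i=0$ for all $x,y\in\mathcal C$, and if every non-zero element of
$\mathcal C$ has more than $2t^2$ non-zero coordinates.

\begin{prop}\label{propcodes}
There are at least $t^{d^2/6}e^{-O(d\log d)}$ admissible codes.
\end{prop}

\noindent{\bf Proof of the lower bound in Theorem \ref{thmmain}}
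An admissible code $\mathcal C$ defines the integral lattice
$$\Lambda(\mathcal C)=\frac1{\sqrt t}\left\{x\in\Z^d\ \Big\vert\
x\bmod t\in\mathcal C,\ \sum x_i\equiv0\bmod 2t\right\}.$$
The vectors with $x\equiv0\bmod t$ form $\sqrt t\,D_d$, and all other vectors
have norm greater than $2t$. Thus $\Lambda(\mathcal C)$ has the same minimal
vectors as the extreme lattice $\sqrt t\,D_d$. It is therefore extreme of
minimum $m$.

Every element of $\mathcal C$ has a lift with coordinate sum divisible by
$2t$, so $\Lambda(\mathcal C)$ determines $\mathcal C$. An isometry between two
such lattices preserves the minimal vectors, and is thus one of the $2^dd!$
automorphisms of $D_d$. Hence at most $2^dd!$ codes give the same isomorphism
class.\hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{propcodes}}
Put $n=4\lfloor d/8\rfloor$ and $k=\lfloor d/3\rfloor$. Since $t-1$ is a sum of
four squares, quaternion multiplication on blocks of four coordinates gives an
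$n\times n$ matrix $J$ over $F$ with $JJ^T=-I$.

There are $d^{O(1)}$ non-zero $x\in F^n$ such that $x$ or $xJ$ has at most
$2t^2$ non-zero coordinates. A random linear map $F^n\to F^s$ kills a given
non-zero vector with probability at most $2^{-s}$. Taking $s=O(\log d)$, we
find a subgroup $H\subset F^n$ of index $d^{O(1)}$ containing none of these
vectors. At the cost of a factor $t^2$ in the index, we may assume that $x$ and
$xJ$ have coordinate sum zero for all $x\in H$.

Consider the $|H|^k$ matrices with $k$ rows, all in $H$. By the Cauchy--Schwarz
inequality, at least $|H|^{2k}t^{-k(k+1)/2}$ pairs $(X,Y)$ of them satisfy
$XX^T=YY^T$. For such a pair, the rows of the $k\times d$ matrix
$(X\,|\,YJ\,|\,0)$ generate an admissible code. This code has at most $t^k$
elements, so it arises from at most $t^{k^2}$ pairs. We obtain
$t^{2nk-3k^2/2-O(d\log d)}$ codes, and $2nk-3k^2/2=d^2/6+O(d)$.\hfill$\Box$

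\section{The upper bound for a fixed minimum}\label{sectupper}

Besides Theorem \ref{thmdet} we need two counting results.

\begin{lem}\label{lemgram}
There are at most $e^{O(d\log d)}$ positive definite integral $d\times d$
matrices with all diagonal entries equal to $m$.
\end{lem}

\begin{prop}\label{propover}
An integral lattice of dimension $d$ and determinant $\Delta$ has at most
$\Delta^{d/6+O(\sqrt{\log\Delta})}$ integral overlattices. The implied constant
is absolute.
\end{prop}

\noindent{\bf Proof of the upper bound in Theorem \ref{thmmain}}
Fix $\tau>t$. By Theorem \ref{thmdet}, each lattice counted by $p_d(m)$ is an
integral overlattice of a lattice with determinant at most $C\tau^d$ and with a
Gram matrix as in Lemma \ref{lemgram}. Hence
$p_d(m)\leq\tau^{d^2/6}e^{O(d^{3/2})}$, where the implied constant depends on
$m$ and $\tau$. Now let $\tau$ tend to $t$.\hfill$\Box$

\medskip
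\noindent{\bf Proof of Lemma \ref{lemgram}}
Such a matrix is the Gram matrix of $d$ vectors of norm $m$. The
Johnson--Lindenstrauss lemma \cite{JL} provides $d$ vectors of $\R^k$, with
$k=O(\log d)$, whose Gram matrix differs from it by less than $1/4$ in each
entry. Replace them by nearest points in a fixed net of the ball of radius
$\sqrt{m+1}$. A net with $e^{O(k)}$ points is fine enough to keep all errors
below $1/2$. The $d$ chosen points then determine the matrix by
rounding.\hfill$\Box$

\subsection{Counting integral overlattices}

Proposition \ref{propover} is a local statement. We write $v$ for the
valuation of $\mathbb Q_p$, and $x^+=\max(x,0)$.

\begin{lem}\label{lemlocal}
Let $M$ be a $\Z_p$-lattice with an orthogonal basis $e_1,\dots,e_n$ whose norms
have valuations $1\leq\lambda_1\leq\dots\leq\lambda_n$, and put
$\ell=\sum\lambda_i$. The number $f$ of integral overlattices of $M$ satisfies
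$$\log_pf\leq\frac16\sum_{i,j=1}^n\min(\lambda_i,\lambda_j)+6\ell.$$
\end{lem}

\noindent{\bf Proof of Proposition \ref{propover}}
The number of integral overlattices is the product of the corresponding
numbers for the $p$-adic completions. Fix $p$ and put $\ell=v(\Delta)$. The
unimodular Jordan constituent splits off from every integral overlattice, so
we discard it. For odd $p$ the rest has an orthogonal basis, and Lemma
\ref{lemlocal} gives $\log_pf\leq d\ell/6+6\ell$.

For $p=2$ we add an orthogonal vector of norm $2^j$ for each scale $2^j$
occurring in the Jordan decomposition. This does not decrease $f$. All
constituents are now odd, and so have orthogonal bases \cite[93:15]{OM}. We
have added at most $\sqrt{2\ell}$ vectors and at most doubled $\ell$. Lemma
\ref{lemlocal} gives $\log_2f\leq d\ell/6+O(\ell^{3/2})$. Multiplying over all
$p$ proves the result.\hfill$\Box$

\medskip
\noindent{\bf Proof of Lemma \ref{lemlocal}}
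We sort overlattices into cells, and compute the probability that a random
form is integral on a given lattice.

\emph{Cells.} Give a non-zero term $ce_i$ the \emph{height}
$-v(c)-\lambda_i/2$. Order terms first by height and then by index. The
\emph{leading term} of a vector $y\neq0$ is its largest term, and $h(y)$ is
the height of this term. If the leading term of $b_i$ has index $i$ for each
$i$, no cancellation of leading terms is possible: the leading term of
$\sum y_ib_i$ has the height and index of the largest leading term of a
summand. In particular
\begin{equation}\label{eqheight}
h\Big(\sum y_ib_i\Big)=\max_i\,\big(h(b_i)-v(y_i)\big).
\end{equation}

For a lattice $L\supset M$, let $a_i$ be the largest integer such that some
$b_i\in L$ has leading term $p^{-a_i}e_i$. We call $a=(a_1,\dots,a_n)$ the
\emph{type} of $L$. Such vectors $b_i$ form a basis of $L$, since a
combination with a coefficient outside $\Z_p$ would, after removal of its
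integral part, contradict the maximality of some $a_i$. Integral overlattices
lie in the dual of $M$, so their types satisfy $0\leq a_i\leq\lambda_i$. We
consider only these types. There are at most $2^\ell$ of them.

Fix a type and put $x_i=h(b_i)=a_i-\lambda_i/2$, so that
$|x_i|\leq\lambda_i/2$. Write $i\succ j$ if $p^{-a_i}e_i$ is larger than
$p^{-a_j}e_j$. Gaussian elimination, starting from the largest leading term,
allows us to assume
$$b_i=p^{-a_i}e_i+\sum_{j\prec i}y_{ij}b_j\qquad(y_{ij}\in\mathbb Q_p).$$
Once the $b_j$ with $j\prec i$ are chosen, only the classes of the $y_{ij}$
modulo $\Z_p$ matter. We have $-v(y_{ij})\leq x_i-x_j$ by (\ref{eqheight}), and
$-v(y_{ij})\leq a_i$ because $e_i\in L$. The number of lattices $L\supset M$ of
type $a$ is thus at most
\begin{equation}\label{eqcell}
\prod_{i\succ j}p^{\min(\lfloor x_i-x_j\rfloor,\,a_i)}.
\end{equation}

\emph{Random forms.} Let $G$ be Haar distributed in the compact group of
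symmetric bilinear forms with $v(G(y,z))\geq-h(y)-h(z)$ for all $y,z\neq0$. By
(\ref{eqheight}) this condition can be tested on the basis $(e_i)$, or on the
basis $(b_i)$. So the $G(b_i,b_j)$ with $i\succeq j$ are independent and
uniform in $p^{-\lfloor x_i+x_j\rfloor}\Z_p$. The probability that $G$ is
integral on a given lattice of type $a$ is therefore at most
\begin{equation}\label{eqprob}
\prod_{i\succ j}p^{-\lfloor x_i+x_j\rfloor^+}.
\end{equation}

Now diagonalize $G$ by completing squares in the order $e_1,\dots,e_n$. The
entries $G_{ij}=G(e_i,e_j)$ are independent and uniform subject to
$v(G_{ij})\geq(\lambda_i+\lambda_j)/2$. With probability at least $1/(8p)$, the
pivot $G_{11}$ is $\langle e_1,e_1\rangle$ times the square of a unit. In that
case $v(G_{1j}/G_{11})\geq(\lambda_j-\lambda_1)/2\geq0$, and the entries
$G_{ij}-G_{1i}G_{1j}/G_{11}$ with $i,j\geq2$ again have the original
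distribution. Continuing, we get with probability at least $(8p)^{-n}$ that
$G(y,z)=\langle gy,gz\rangle$, where
$$ge_j=u_je_j+\sum_{i<j}g_{ij}e_i,\qquad u_j\in\Z_p^\times,\quad
v(g_{ij})\geq(\lambda_j-\lambda_i)/2.$$
Such a map $g$ preserves $M$, as well as the heights and indices of leading
terms. It thus preserves types, and $G$ is integral on at least $f$ lattices of
the types under consideration. Taking expectations gives
$$f\leq(8p)^n\,2^\ell\,\max_a p^{E(a)},$$
where $p^{E(a)}$ is the product of (\ref{eqcell}) and (\ref{eqprob}).

\emph{The exponent.} If $i\succ j$ and $x_i+x_j\geq0$, then
$x_i-x_j\leq2x_i\leq a_i$. Since $2x_j$ is an integer, the two roundings then
cancel. Hence
$$E(a)\leq\sum_{i\succ j}\Big(\min(x_i-x_j,a_i)-(x_i+x_j)^+\Big).$$
For $s>0$ let $n_+(s)$, $n_-(s)$ and $\nu(s)$ count the indices with $x_i>s$,
with $x_i<-s$, and with $\lambda_i>2s$ respectively. Indices counted by $n_-$
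are also counted by $\nu$. The number $\min(x_i-x_j,a_i)$ is the length of the
interval from $\max(x_j,-\lambda_i/2)$ to $x_i$. Counting the intervals through
$s$ and through $-s$, we find
$$\sum_{i\succ j}\min(x_i-x_j,a_i)=
\int_0^\infty\big(n_+(n-n_+)+n_-(\nu-n_-)\big)\,ds.$$
Likewise, using the intervals from $-x_j$ to $x_i$,
$$\sum_{i\succ j}(x_i+x_j)^+=\int_0^\infty n_+(n-n_-)\,ds-\sum_ix_i^+.$$
The difference of the integrands is
$$n_-\nu-n_-^2+n_+n_--n_+^2\leq n_-\nu-\tfrac34n_-^2\leq\nu^2/3.$$
As $\int_0^\infty\nu^2ds=\frac12\sum_{i,j}\min(\lambda_i,\lambda_j)$, we obtain
$E(a)\leq\frac16\sum_{i,j}\min(\lambda_i,\lambda_j)+\ell/2$. Finally
$(8p)^n2^\ell p^{\ell/2}\leq p^{6\ell}$, because $n\leq\ell$.\hfill$\Box$

\section{Integral vectors of bounded norm}\label{sectsun}

A positive proportion of any set of vectors with norm $m$ and integral scalar
products can be given coordinates in $\{0,1\}$.

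\begin{prop}\label{propcoord}
For every $m$ there is $c>0$ with the following property. Let $S$ be a finite
set of vectors of norm $m$ with integral scalar products. Then there are a
subset $S'\subset S$ with $|S'|\geq c|S|$ and sets $A_v$ of $m$ elements such
that $\langle v,w\rangle=|A_v\cap A_w|$ for all $v,w\in S'$.
\end{prop}

The proof treats large families with constant scalar product as new vectors.
This idea is familiar from Hoffman's work on graphs with bounded least
eigenvalue \cite{H}; see \cite{CKLY} for a recent development. The use of
sunflowers here and in Section \ref{sectdet} is inspired by the delta-system
method, see \cite{F}.

\medskip
\noindent{\bf Proof}
Call a symmetric matrix \emph{$R$-positive} if its principal submatrices of
size at most $R$ are positive semidefinite. We prove by induction on $m$ that,
for some $R(m)$, the conclusion holds for every $R(m)$-positive integral matrix
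$G$ indexed by $S$ with diagonal entries $m$. We extend $G$ bilinearly to
formal combinations of indices. For $m=0$ we can take $R(0)=2$.

Let $m\geq1$. Choose $R_0>m^2+2$ with $R_0\geq2R(j)$ for all $j<m$. Then choose
$R_1<\dots<R_m=R(m)$, each sufficiently large in terms of $m$ and its
predecessor. A \emph{sunflower of level $l$} is a sequence of indices in which
any two terms $x,x'$ in different positions satisfy $G(x,x')=l$.

\emph{Step 1: choosing a level.} For $l=1,\dots,m-1$ in turn, take a maximal
family of disjoint sunflowers of level $l$ and length $R_l$ among the remaining
indices. Stop if it covers at least half of them, and otherwise delete the
covered indices. If we never stop, put $l=m$ and regard each remaining index as
a constant sunflower of length $R_m$. In all cases we get a set $S_1$ with
$|S_1|\geq2^{-m}|S|$, partitioned by a family $\mathcal X$ of sunflowers of
level $l$ and length $R_l$. Moreover
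\begin{equation}\label{eqnosun}
S_1\hbox{ contains no sunflower of length }R_{l-1}
\hbox{ and level in }\{1,\dots,l-1\}.
\end{equation}

\emph{Step 2: sunflowers as new indices.} Let $w\in S_1$ and $X\in\mathcal X$.
Suppose that $X$ contains $k$ disjoint pairs of terms $x_i,x_i'$ with
$G(w,x_i)>G(w,x'_i)$. For $z=\sum(x_i-x_i')$ we have $G(w,z)\geq k$ and
$G(z,z)\leq2km$, so the Cauchy--Schwarz inequality excludes $k=2m^2+1$. Hence
$G(w,x)$ takes one value, denoted by $G(w,X)$, for all but at most $4m^2$ terms
$x$ of $X$.

For $X,Y\in\mathcal X$, each row and each column of the array
$(G(x,y))_{x\in X,y\in Y}$ is thus constant up to $4m^2$ exceptions. The usual
value of the row and the usual value of the column differ in at most $8m^2R_l$
positions. So the usual value of some column is shared by all but $8m^2$ rows.
All but $12m^2R_l$ entries of the array then have this value, which we denote
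by $G(X,Y)$. Note that $G(X,X)=l$, and that $G(v,X)=l$ for $v\in X$.

We have extended $G$ to an integral matrix on $S_1\cup\mathcal X$ with entries
in $[-m,m]$. We claim that it is $\rho$-positive for $\rho=R_{l-1}+1$. Take at
most $\rho$ elements of $S_1\cup\mathcal X$, and draw $k$ independent random
terms from each sunflower among them. If $R_l$ is large in terms of $k,\rho,m$,
then with positive probability all entries of $G$ between two draws, or between
a draw and one of the given indices, take their usual values. Replace each
sunflower by the mean of its draws. The resulting matrix is positive
semidefinite, as it involves at most $k\rho$ elements of $S$. It differs from
our submatrix only by $(m-l)/k$ in some diagonal entries. There are finitely
many possible submatrices, so a large enough $k=k(\rho,m)$ proves the claim.

The same argument with $k=1$ shows the following: if $R_{l-1}$ members of
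$\mathcal X$ have mutual products $s$, then $S_1$ contains a sunflower of level
$s$ and length $R_{l-1}$.

\emph{Step 3: bounded degrees.} Call $X,Y\in\mathcal X$ equivalent if
$G(X,Y)=l$. By $3$-positivity this means that their rows are equal, and
inequivalent sunflowers satisfy $G(X,Y)<l$. We claim that for each
$z\in S_1\cup\mathcal X$ at most $D=D(m)$ classes $X$ satisfy $G(z,X)\neq0$.
Otherwise Ramsey's theorem provides $r=R_{l-1}$ inequivalent sunflowers
$X_i$ with a common value $G(z,X_i)\neq0$ and a common mutual product $s<l$.
The Cauchy--Schwarz inequality for $z$ and $\sum X_i$ gives
$r^2\leq m(rl+r(r-1)s)$. Since $r>m^2$, this forces $s\geq1$. By Step 2 we get
a contradiction to (\ref{eqnosun}).

\emph{Step 4: lowering the norm.} Select each class independently with
probability $1/(4D)$. Let $X_v$ be the sunflower containing $v\in S_1$. Keep
$v$ if the class of $X_v$ is selected and every other selected class $Y$
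satisfies $G(v,Y)=G(X_v,Y)=0$. This has probability at least $1/(8D)$, so some
selection keeps a set $S_2$ of at least $|S_1|/(8D)$ indices. For $v,w\in S_2$
we have
$$G(v-X_v,w-X_w)=\begin{cases}
G(v,w)-l&\hbox{if $X_v$ and $X_w$ are equivalent,}\\
G(v,w)&\hbox{otherwise.}\end{cases}$$
This matrix is integral and $R(m-l)$-positive, with diagonal entries $m-l$. By
induction it is represented by sets of $m-l$ elements on a positive proportion
of $S_2$. Introduce $l$ new points for each class, and add those of the class
of $X_v$ to the set representing $v$.\hfill$\Box$

\section{Determinants of perfect lattices}\label{sectdet}

This section proves Theorem \ref{thmdet}. Put $t=\lfloor m/2\rfloor$ and fix
$\sigma$ with $t<\sigma<\tau$. In a given perfect integral lattice of minimum
$m$, choose a linearly independent family $\mathcal B$ of minimal vectors which
minimizes $\det(\mathcal B)\tau^{-|\mathcal B|}$. The empty family is allowed,
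so $\det(\mathcal B)\leq\tau^{|\mathcal B|}$. Let $\pi$ be the orthogonal
projection onto $E=\mathcal B^\perp$, and let $r=\dim E$.

\begin{prop}\label{proprank}
The dimension $r$ is bounded in terms of $m$ and $\tau$.
\end{prop}

\noindent{\bf Proof of Theorem \ref{thmdet}}
Complete $\mathcal B$ to a basis of the ambient space with $r$ minimal vectors.
The determinant of this basis is at most $\tau^{d-r}m^r\leq
m^r\tau^d$.\hfill$\Box$

\medskip
We say that a minimal vector $v$ is \emph{near} a subspace $U\subset E$ if the
distance from $\pi v$ to $U$ is at most $\sqrt\sigma$.

\begin{lem}\label{lemnear}
There is an integer $K=K(m,\sigma,\tau)$ such that, for every subspace $U$, the
projections of the minimal vectors near $U$ span a space of dimension at most
$K\dim U$.
\end{lem}

\noindent{\bf Proof}
Let $v_1,\dots,v_j$ be near $U$ and have independent projections. The choice of
$\mathcal B$ gives $\det(\pi v_1,\dots,\pi v_j)\geq\tau^j$. Fix $0<\kappa<1$
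with $\sigma+\kappa m<\tau$. Apply the linear map which is multiplication by
$\sqrt\kappa$ on $U$ and the identity on $U^\perp$. It multiplies the
determinant by at least $\kappa^{\dim U}$, and the images have norm at most
$\sigma+\kappa m$. Hadamard's inequality gives
$\kappa^{\dim U}\tau^j\leq(\sigma+\kappa m)^j$.\hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{proprank}}
By perfection there is a set $S$ of ${r+1\choose2}$ minimal vectors for which
the tensors $\pi v\otimes\pi v$ are linearly independent. A subspace of
dimension $u$ contains $\pi v$ for at most ${u+1\choose2}\leq u^2$ elements of
$S$. By Lemma \ref{lemnear},
\begin{equation}\label{eqnear}
\hbox{at most }(K\dim U)^2\hbox{ elements of $S$ are near }U.
\end{equation}
For large $r$ we shall contradict this by constructing a small subspace $U$
near which a positive proportion of $S$ lies.

\emph{Step 1: coordinates.} Proposition \ref{propcoord} gives $S'\subset S$
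with $|S'|\geq cr^2/2$, and sets $A_v$ contained in a finite set $\Omega$. We
identify subsets of $\Omega$ with their indicator vectors. The map
$A_v\mapsto v$ extends to an isometry between the linear spans. Extend it by
zero on the orthogonal complement and compose with $\pi$. We get a linear map
$\varphi:\R^\Omega\to E$ of operator norm at most $1$ with
$\varphi(A_v)=\pi v$. In particular $\sum_{a\in\Omega}|\varphi(a)|^2\leq r$.

Fix $\delta>0$ such that $\sqrt t+m\delta\leq\sqrt\sigma$ and
$2^mm\delta\leq\sqrt\sigma$. The set $\Omega'$ of points $a$ with
$|\varphi(a)|\geq\delta$ has at most $r/\delta^2$ elements. With
$A'_v=A_v\cap\Omega'$ we have $|\pi v-\varphi(A'_v)|\leq m\delta$. For
$B\subset\Omega'$ let $U_B$ be the span of the $\varphi(a)$ with $a\in B$. Then
\begin{equation}\label{eqhalf}
v\hbox{ is near }U_B\hbox{ whenever }|A'_v\setminus B|\leq t.
\end{equation}
Choose $0<\eta<1$ with $(3K(K+1)\eta/\delta^2)^2\leq c/8$, and then an integer
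$R$ with $(1-\eta^m)^R\leq1/(16m)$.

\emph{Step 2: classes.} Let $\deg(a)$ be the number of $v\in S'$ with
$a\in A'_v$, and $\deg(a,b)$ the number with $a,b\in A'_v$. We use constants
$1=Q_0<Q_1<\dots<Q_{m^2}$, specified below. For $\deg(a)>0$ write $a\to_sb$ if
$\deg(a,b)\geq\deg(a)/Q_s$. Each $a$ has at most $mQ_s$ such successors $b$.

These relations increase with $s$, and $A'_v$ has fewer than $m^2$ ordered
pairs of distinct points. So there is $s=s(v)<m^2$ such that $\to_s$ and
$\to_{s+1}$ agree on $A'_v$. For $a\in A'_v$ let $J_v(a)$ be the set of points
reachable from $a$ by $\to_{s(v)}$ inside $A'_v$, including $a$ itself. Given
$a$ and $s(v)=s$, the number of possibilities for $J_v(a)$ is bounded by a
number $N_s$ depending only on $m$ and $Q_s$. We take $Q_{s+1}\geq4m^4RN_s$.

The \emph{class} $(a,s,J)$ consists of all $v\in S'$ with $a\in A'_v$,
$s(v)=s$ and $J_v(a)=J$. Each $v$ lies in at most $m$ classes. We distinguish
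three kinds of non-empty classes.

(i) \emph{Classes with $|J|>t$.} Their members satisfy
$|A'_v\setminus J|\leq m-t-1\leq t$. By (\ref{eqhalf}) and (\ref{eqnear}) such
a class has at most $(Km)^2$ members. These classes together contain $O(r)$
vectors, with a constant depending only on $m$ and $\tau$.

(ii) \emph{Other classes with at most $mR\deg(a)/Q_{s+1}$ members.} Since
$\sum_a\deg(a)\leq m|S'|$, they together contain at most
$m^2R|S'|\sum_sN_s/Q_{s+1}\leq|S'|/4$ vectors.

(iii) \emph{All remaining classes.} If $v$ is a member and
$b\in A'_v\setminus J$, then $a\to_sb$ fails, and hence so does
$a\to_{s+1}b$. Thus each $b\notin J$ lies in $A'_v$ for fewer than
$\deg(a)/Q_{s+1}$ members. So either some member has $A'_v=J$, or we can
greedily choose $R$ members for which the sets $A'_v\setminus J$ are pairwise
disjoint.

\emph{Step 3: the subspace.} Form $B\subset\Omega'$ by including each point
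independently with probability $\eta$. A class of kind (iii) is \emph{served}
if it has a member $w$ with $A'_w\setminus J\subset B$. It fails to be served
with probability at most $(1-\eta^m)^R\leq1/(16m)$. By Markov's inequality we
can fix $B$ such that $|B|\leq3\eta r/\delta^2$ and at most $|S'|/4$ vectors
lie in an unserved class of kind (iii).

Let $U$ be spanned by $U_B$ and the projections of all minimal vectors near
$U_B$. Lemma \ref{lemnear} gives $\dim U\leq(K+1)|B|$. Consider a served class
and its member $w$. We have $|A'_w\setminus B|\leq|J|\leq t$, so $\pi w\in U$
by (\ref{eqhalf}). Also $\varphi(A'_w\setminus J)\in U_B$. Therefore
$\varphi(J)$ is at distance at most $m\delta$ from $U$.

At least $|S'|/2-O(r)$ vectors $v\in S'$ lie only in served classes of kind
(iii). Fix such a $v$. The sets $J_v(a)$ satisfy $J_v(b)\subset J_v(a)$ for
$b\in J_v(a)$. Partition $A'_v$ into blocks on which $J_v$ is constant. The
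block of $a$ is $J_v(a)$ minus certain blocks with smaller $J_v$. By induction,
$A'_v$ is an integral combination of the $J_v(a)$ whose coefficients have
absolute values summing to at most $2^m-1$. So $\pi v$ is at distance at most
$2^mm\delta$ from $U$, and $v$ is near $U$. Now (\ref{eqnear}) gives
$$cr^2/4-O(r)\leq\big(3K(K+1)\eta r/\delta^2\big)^2\leq cr^2/8,$$
which bounds $r$.\hfill$\Box$

\section{Perfect lattices with arbitrary minimum}\label{sectall}

Both halves of Theorem \ref{thmall} come from volumes of Voronoi domains. Such
volumes were used for the upper bound by van Woerden \cite{W}. We compare them
with the volume of the space of all lattices.

Put $N={d+1\choose2}$. Let $\mathcal P$ be the set of positive definite
$d\times d$ matrices $C$ with $\det C\leq1$, equipped with the measure
$\prod_{i\leq j}dC_{ij}$. The maps $C\mapsto gCg^T$ with $\det g=\pm1$ preserve
this measure. Minkowski \cite{Mi} proved that $\mathcal P/\mathrm{GL}_d(\Z)$
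has volume
\begin{equation}\label{eqmink}
V_d=\frac2{d+1}\prod_{k=2}^d\frac{\Gamma(k/2)\zeta(k)}{\pi^{k/2}}
=\exp\left(\tfrac14d^2\log d+O(d^2)\right).
\end{equation}
We represent perfect lattices by Gram matrices $P$ of determinant $1$. The
minimum $\mu(P)$ is at most $d$ by Minkowski's convex body theorem. The
\emph{Voronoi domain} $\mathcal V(P)$ is the cone generated by the matrices
$vv^T$, where $v\in\Z^d$ runs over the minimal vectors of $P$. These domains
have disjoint interiors and cover all positive definite matrices
\cite[Section 7.1]{Ma}. The stabilizer of $\mathcal V(P)$ in
$\mathrm{GL}_d(\Z)$ is the automorphism group of $P$. It is finite, so it embeds
in $\mathrm{GL}_d(\Z/3\Z)$ and has at most $3^{d^2}$ elements.

\medskip
\noindent{\bf Proof of the upper bound in Theorem \ref{thmall}}
Choose $N$ minimal vectors $v_i$ of $P$ with independent $v_iv_i^T$. The simplex
with vertices $0$ and $v_iv_i^T$ has integral vertices, hence volume at least
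$1/N!$. Its points $C$ satisfy $\tr(PC)\leq\mu(P)\leq d$, so that
$\det C=\det(PC)\leq1$. Each of the $p_d$ classes of Voronoi domains thus
occupies a volume at least $3^{-d^2}/N!$ in $\mathcal P/\mathrm{GL}_d(\Z)$. We
get $p_d\leq3^{d^2}N!\,V_d$, and $\log N!=d^2\log d+O(d^2)$.\hfill$\Box$

\subsection{Perfect lattices close to a random lattice}

For the lower bound we show that a random lattice is very close to a perfect
one. This is suggested by Klartag's work \cite{K}, where an ellipsoid is
deformed until it touches on the order of $d^2$ points of a random lattice. Our
argument needs no stochastic process.

Let $\rho$ be the radius of the ball of volume $1/4$ in $\R^d$, so that
$\rho^2\sim d/(2\pi e)$. We write $\|X\|^2=\tr X^2$ for symmetric $X$.

\begin{prop}\label{propclose}
There is a constant $C_0$ such that, for large $d$, a Haar random lattice
$L\subset\R^d$ of determinant $1$ has the following property with probability
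at least $1/2$. Let $A$ be positive definite, let the form $x^TAx$ have minimum
$\rho^2$ on $L$, and let $I=\sum c_ix_ix_i^T$, where $c_i\geq0$ and the $x_i$
attain this minimum. Then $\|A-I\|\leq C_0\log d$.
\end{prop}

\noindent{\bf Proof of the lower bound in Theorem \ref{thmall}}
Write $C\in\mathcal P$ as $s(g^Tg)^{-1}$ with $0<s\leq1$ and $\det g=1$. Call
$C$ \emph{good} if $g\Z^d$ has the property of Proposition \ref{propclose},
which is invariant under rotations. The measure on
$\mathcal P/\mathrm{GL}_d(\Z)$ induces a multiple of the Haar measure on
lattices up to isometry. So the good classes have volume at least $V_d/2$.

Let $C\in\mathcal V(P)$ be good. Since $gCg^T=sI$, the matrix
$$A=\frac{\rho^2}{\mu(P)}(g^{-1})^TPg^{-1}$$
satisfies the hypotheses of Proposition \ref{propclose} for $L=g\Z^d$. The
matrix $P^{1/2}CP^{1/2}$ has the same eigenvalues as $(s\mu(P)/\rho^2)A$, and
$s\mu(P)/\rho^2\leq18$ for large $d$. It therefore lies within distance
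$O(\log d)$ of the segment from $0$ to $18I$. This neighbourhood is covered by
$O(\sqrt d)$ balls of radius $O(\log d)$ in dimension $N$, so its volume is
$(O(\log d)/d)^N$. The map $C\mapsto P^{1/2}CP^{1/2}$ preserves volume. Summing
over the classes of perfect forms gives
$$V_d/2\leq p_d\,\big(O(\log d)/d\big)^N,$$
and (\ref{eqmink}) completes the proof.\hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{propclose}}
Let $F$ be bounded and measurable with compact support, and let $d\geq3$. The
sum $\sum_{x\in L\setminus\{0\}}F(x)$ has mean $\int F$ by Siegel's formula
\cite{S}. By Rogers' formula \cite{R} its variance is
$$\sum_{p,q}\int F(px)F(qx)\,dx\leq2\zeta(d/2)^2\int F^2,$$
the sum running over coprime integers $p\neq0$ and $q\geq1$.

With probability at least $3/4$, all non-zero vectors of $L$ are longer than
$\rho$. Let $T$ be the set of non-zero points of $L$ in the centred ball of
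volume $d^{40}$. For a polynomial $f$ put
$$\langle f\rangle=d^{-40}\sum_{x\in T}f(x/|x|).$$
If $f$ is a monomial, $\langle f\rangle$ has variance $O(d^{-40})$, and its mean
is the average of $f$ over the unit sphere. By Chebyshev's inequality, with
probability $1-o(1)$ all $O(d^6)$ monomials of degree at most $6$ deviate from
their means by at most $d^{-12}$. We fix $L$ with both properties.

Write $A=I+\xi I+X$ with $\tr X=0$. We have
$\tr A=\rho^2\sum c_i\leq\sum c_i|x_i|^2=d$, so $\xi\leq0$. Put
$\epsilon=2\log(4d^{40})/d$. For $x\in T$ and $u=x/|x|$ we have
$u^TAu\geq\rho^2/|x|^2\geq1-\epsilon$, that is,
\begin{equation}\label{eqpos}
u^TXu+b\geq0,\qquad\hbox{where }b=\xi+\epsilon\leq\epsilon.
\end{equation}
If $X=0$ then $|\xi|\leq\epsilon$, and we are done. Otherwise put
$\theta^2=2\|X\|^2/(d(d+2))$ and $Z(u)=u^TXu/\theta$. The averages of $Z$, $Z^2$
and $Z^3$ over the sphere are
$$0,\qquad1,\qquad\frac{8\,\tr X^3}{d(d+2)(d+4)\theta^3}\leq2\sqrt2.$$
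The absolute values of the coefficients of $Z$ sum to at most
$d\|X\|/\theta\leq d^2$. Hence $\langle Z^j\rangle$ differs from the
corresponding average by at most $d^{-6}$ for $0\leq j\leq3$. Multiply
(\ref{eqpos}) by $(Z-2)^2/\theta$ and sum over $T$. We get
$$0\leq\langle Z(Z-2)^2\rangle+\frac b\theta\langle(Z-2)^2\rangle.$$
The first term is at most $2\sqrt2-4+o(1)\leq-1$, and
$\langle(Z-2)^2\rangle=5+o(1)$. So $b\geq\theta/6$. It follows that
$|\xi|\leq\epsilon$ and $\theta\leq6\epsilon$, whence
$\|A-I\|=O(d\epsilon)=O(\log d)$.\hfill$\Box$

\begin{rem}
The gap in Theorem \ref{thmall} is a factor $\exp(\frac12d^2\log d)$. It comes
from bounding the determinant of $N$ independent matrices $v_iv_i^T$ below by
$1$. For vectors in general position with $\mu(P)$ of order $d$, one expects
this determinant to be $d^Ne^{O(N)}$. This suggests that $\frac34$ is the true
constant, but we have no proof of it.
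\end{rem}

\end{document}
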